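\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XW}{\mathsf{X}_{\mathcal{W}}}
\newcommand{\pW}{{}^{\perp}\mathcal{W}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
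\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\fp}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}

\begin{document}
\title{Realizing exact categories by cotilting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto showed that the idempotent complete exact categories with enough projectives, enough injectives and higher kernels are the $\Ext$-orthogonal categories of cotilting subcategories. We give a short proof which works directly with a finite resolution. One implication comes from cancelling inflations, and the other from exchanging the terms of the resolution by pushouts. The theories of resolving subcategories, Wakamatsu tilting and Auslander--Buchweitz approximation are not needed.
\end{abstract}

\maketitle
\tableofcontents

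\section{Introduction}
A cotilting module $U$ determines an exact category ${}^\perp U$ with enough projectives and injectives \cite{AR}, and one would like to recognize such categories from their internal structure. For Frobenius categories, a sufficient condition was found by Iyama, Kalck, Wemyss and Yang \cite[Theorems 2.7, 2.8]{IKWY}; see also \cite[Proposition 4]{Ka}. The general answer is the main result of Enomoto's paper \cite[Theorem 4.11]{En}. The terminology is recalled in Section \ref{defs}.

\begin{theoremi}[=Theorem \ref{main}]\label{intro}
For $n\geq0$ and a skeletally small exact category $\EE$, the following conditions are equivalent.
\begin{enumerate}
\item $\EE$ is exact equivalent to $\XW=\pW$, where $\WW$ is an $n$-cotilting subcategory of $\fp\CC$ for some skeletally small additive category $\CC$ with weak kernels.
\item $\EE$ is idempotent complete with enough projectives, enough injectives and $(n-1)$-kernels.
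\item $\EE$ is idempotent complete with enough projectives and enough injectives, and some subcategory containing the projectives has $(n-1)$-kernels.
\end{enumerate}
\end{theoremi}

The only earlier proof of the general statement that we know is the one in \cite{En}. It considers the functor $FX=\EE(-,X)|_\PP$, where $\PP$ consists of the projectives, and takes for $\WW$ the image of the injectives. It shows that $F(\EE)$ is preresolving, establishes the closure properties of $\XW$, and derives a criterion for being cotilting \cite[Propositions 2.8, 3.2, 4.2, Theorem 3.3]{En}. It then identifies $F(\EE)$ with $\XW$ through a version of Auslander--Buchweitz theory \cite{AB} for exact categories, developed in \cite[Appendix A]{En}. That theory is used again to produce higher kernels.

We use the same functor, but replace these intermediate results by two observations.
\begin{itemize}
\item Suppose that $0\to FX\xrightarrow{Ff}FY\to M\to0$ is exact and $\Ext^1(M,\WW)=0$. Then an inflation of $X$ into an injective factors through $f$. So $f$ is an inflation, and $M\cong F(\Coker f)$. This shows at once that $F$ reflects exactness and, by induction along a finite resolution, that $F(\EE)=\pW$. No closure property of $F(\EE)$ or $\XW$ has to be proved.
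\item In an exact complex with terms in $\pW$, a pushout moves one term into $\WW$ and changes only the next term. Doing this from left to right turns a truncated projective resolution of $\Ker f$ into an $(n-1)$-kernel of $f$. No approximation has to be constructed beforehand.
\end{itemize}
Apart from elementary homological algebra, the only result quoted in the proof is that finitely presented modules over a category with weak kernels form an abelian category. The argument also shows that weak idempotent completeness suffices in (2) and (3).

These observations have precedents. The first rests on Heller's cancellation axiom, see \cite[Proposition 7.6]{Bu}. Its closest predecessor is the proof of \cite[Theorem 2.7]{IKWY}, where a complex in a Frobenius category is turned into a splice of conflations after adding projective summands. The pushout in the second is a standard step. It occurs in the proof of \cite[Theorem 1.1]{AB} and, for Gorenstein projective modules, in \cite[Proposition 2.2]{HH}, and the complex we obtain is an Auslander--Buchweitz resolution of $\Ker f$. Lemmas \ref{morita} and \ref{resolution} are the routine steps, and we share them with \cite[Propositions 2.1, 4.8]{En}. What is new here is the reduction of the whole theorem to the two observations.

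Section 2 treats the functor $F$ and the first observation. Section 3 contains the second observation and the proof of Theorem \ref{intro}. Appendix A proves the cancellation property from the axioms.

\subsection{Notation and conventions}
Subcategories are full and closed under isomorphisms, and $F(\EE)$ denotes the essential image of a functor $F$. We write $\infl$ for inflations and $\defl$ for deflations, and refer to \cite{Bu} for the axioms of exact categories. An extension-closed subcategory carries the induced exact structure. An \emph{exact equivalence} is an equivalence which preserves and reflects conflations. An additive category is \emph{weakly idempotent complete} if every retraction has a kernel. This holds in any idempotent complete category.

For a skeletally small additive category $\CC$, let $\Mod\CC$ be the category of contravariant additive functors from $\CC$ to abelian groups. Let $\fp\CC$ consist of the cokernels of morphisms between representable functors. A \emph{weak kernel} of $C_1\to C_0$ is a morphism $C_2\to C_1$ making $\CC(-,C_2)\to\CC(-,C_1)\to\CC(-,C_0)$ exact.

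We use the following classical fact \cite[Proposition 2.1]{Au}: \emph{if $\CC$ has weak kernels, then $\fp\CC$ is closed under kernels and cokernels in $\Mod\CC$.} In that case $\fp\CC$ is abelian, and each of its objects has a projective resolution by representable functors. Hence it is the category called $\fp\CC$ in \cite{En}, and its $\Ext$ groups are those of $\Mod\CC$.

\section{Exact categories inside module categories}\label{embedding}
Throughout this section, \emph{$\EE$ is a skeletally small exact category, and $\PP$ and $\II$ are additive subcategories consisting of projective and of injective objects respectively, such that every $X\in\EE$ admits a deflation $P\defl X$ with $P\in\PP$ and an inflation $X\infl I$ with $I\in\II$.} We put
\[
F\colon\EE\to\Mod\PP,\qquad FX=\EE(-,X)|_\PP,\qquad \WW=F(\II).
\]

\subsection{The Morita embedding}
We begin with the standard properties of $F$.

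\begin{lemma}\label{morita}
The functor $F$ is exact and fully faithful. For each $X\in\EE$ we have $FX\in\fp\PP$ and $\Ext^{>0}(FX,\WW)=0$.
\end{lemma}
\begin{proof}
The objects of $\PP$ are projective, so $F$ is exact. Splice conflations to obtain a resolution $P_\bullet\to X$ with terms in $\PP$. Then $FP_\bullet$ resolves $FX$ by representable functors, and Yoneda's lemma gives $\Hom(FP_\bullet,FY)\cong\EE(P_\bullet,Y)$ for $Y\in\EE$. Taking $H^0$ gives $\Hom(FX,FY)\cong\EE(X,Y)$, inverse to the map induced by $F$. If $Y\in\II$, then $\EE(-,Y)$ is exact, so the higher cohomology vanishes.
\end{proof}

\subsection{Lifting exact sequences}
The next lemma is the key to the proof.

\begin{lemma}\label{key}
Assume that $\EE$ is weakly idempotent complete. Let $f\colon X\to Y$ be a morphism of $\EE$, and let
\[
0\to FX\xrightarrow{Ff}FY\to M\to0
\]
be exact in $\Mod\PP$ with $\Ext^1(M,\WW)=0$. Then $f$ is an inflation, and $M\cong F(\Coker f)$ as quotients of $FY$.
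\end{lemma}
\begin{proof}
Choose an inflation $u\colon X\infl I$ with $I\in\II$. Since $\Ext^1(M,FI)=0$, the morphism $Fu$ factors through $Ff$. As $F$ is fully faithful, $u=gf$ for some $g\colon Y\to I$. Hence $f$ is an inflation by cancellation (Lemma \ref{cancel}). The last assertion holds because $F$ is exact.
\end{proof}

\section{Cotilting subcategories and higher kernels}
\subsection{Definitions}\label{defs}
The following are \cite[Definitions 3.1, 4.1, 4.5]{En}. The notion of $m$-kernels for $m\geq1$ is due to Jasso \cite{Ja}.

\begin{definition}
Let $\WW$ be an additive subcategory of an abelian category $\cA$ with enough projectives. Put $\pW=\{X\in\cA\mid\Ext^{>0}(X,\WW)=0\}$. Let $\XW$ consist of the objects $X^0$ for which there are exact sequences $0\to X^i\to W^i\to X^{i+1}\to0$ with $X^i\in\pW$ and $W^i\in\WW$ for all $i\geq0$. We call $\WW$ \emph{$n$-cotilting} if
\[
\text{(C1)}\ \ \Ext^{>n}(\cA,\WW)=0,\qquad
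\text{(C2)}\ \ \WW\subset\pW,\qquad
\text{(C3)}\ \ \XW=\pW.
\]
\end{definition}
By iteration, (C3) holds if and only if each $X\in\pW$ lies in an exact sequence $0\to X\to W\to X'\to0$ with $W\in\WW$ and $X'\in\pW$.

\begin{definition}
For $n\geq2$, an additive category $\MM$ \emph{has $(n-1)$-kernels} if each morphism $X_1\to X_0$ extends to a complex
\[
0\to X_n\to\cdots\to X_2\to X_1\to X_0
\]
in $\MM$ which becomes exact under $\MM(T,-)$ for all $T\in\MM$. An exact category \emph{has $0$-kernels} (resp.\ \emph{$(-1)$-kernels}) if each morphism can be written as $ip$, with $p$ a deflation and $i$ a monomorphism (resp.\ an inflation).
\end{definition}
For $n\leq1$ the definition involves an exact structure. A subcategory $\MM\subset\EE$ with $(n-1)$-kernels is then understood to be an exact subcategory. We only use that its conflations are conflations of $\EE$.

\subsection{From cotilting to higher kernels}
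We first prove that the conditions in Theorem \ref{intro}(2) are necessary.

\begin{proposition}\label{necessary}
Let $\WW$ be an $n$-cotilting subcategory of an abelian category $\cA$ with enough projectives. Then $\pW$ is an idempotent complete exact category with enough projectives, enough injectives and $(n-1)$-kernels.
\end{proposition}
\begin{proof}
The category $\pW$ contains the projectives and is closed under summands. By the long exact sequence of $\Ext$, it is closed under extensions and kernels of epimorphisms. So it is an idempotent complete exact category with enough projectives. The objects of $\WW$ lie in $\pW$ and are injective there, so (C3) provides enough injectives.

Let $f\colon X_1\to X_0$ be a morphism in $\pW$. If $n=0$, then $\pW=\cA$ by (C1), and we factor $f$ through its image. If $n=1$, then $\Ext^j(\Img f,\WW)\cong\Ext^{j+1}(\Coker f,\WW)=0$ for $j\geq1$. Thus $\Img f$, and hence $\Ker f$, lies in $\pW$, and the same factorization works.

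Let $n\geq2$. Truncating a projective resolution of $\Ker f$ gives an exact complex
\begin{equation}\label{complex}
0\to X_n\to\cdots\to X_2\to X_1\xrightarrow{f}X_0\to\Coker f\to0
\end{equation}
with $X_2,\dots,X_{n-1}$ projective. Since $\Ext^j(X_n,\WW)\cong\Ext^{j+n}(\Coker f,\WW)=0$ for $j\geq1$, all the $X_i$ lie in $\pW$.

We modify \eqref{complex} for $i=n,n-1,\dots,3$ in turn. Choose an exact sequence $0\to X_i\to W\to Z\to0$ with $W\in\WW$ and $Z\in\pW$, and form the pushout $Q$ in the diagram
\[
\xymatrix@R=1.5em{
\cdots\ar[r]&X_{i+1}\ar[r]\ar@{=}[d]&X_i\ar[r]\ar[d]&X_{i-1}\ar[r]\ar[d]&X_{i-2}\ar[r]\ar@{=}[d]&\cdots\\
\cdots\ar[r]&X_{i+1}\ar[r]&W\ar[r]\ar[d]&Q\ar[r]\ar[d]&X_{i-2}\ar[r]&\cdots\\
&&Z\ar@{=}[r]&Z
}
\]
Here $X_{n+1}=0$, and $Q\to X_{i-2}$ is induced by the differential on $X_{i-1}$ and zero on $W$. The second row is a complex containing the first, with acyclic quotient $Z\xrightarrow{1}Z$, so it is exact. Also $Q\in\pW$, being an extension of $Z$ by $X_{i-1}$. We replace \eqref{complex} by the second row. This changes neither $f$ nor the terms of degree greater than $i$. At the end we have $X_3,\dots,X_n\in\WW$ and $X_2\in\pW$.

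Put $K_i=\Ker(X_i\to X_{i-1})$, so that $K_n=0$ and $K_1=\Ker f$. Consider the exact sequences
\begin{equation}\label{pieces}
0\to K_i\to X_i\to K_{i-1}\to0\qquad(2\leq i\leq n).
\end{equation}
Let $T\in\pW$. For $i\geq3$ and $j\geq1$ we have $\Ext^j(T,K_{i-1})\cong\Ext^{j+1}(T,K_i)$, because $X_i\in\WW$. By descending induction, $\Ext^{>0}(T,K_i)=0$ for $2\leq i\leq n$. So $\Hom(T,-)$ keeps each sequence \eqref{pieces} exact. As $\Hom(T,K_1)=\Ker\Hom(T,f)$, the complex $0\to X_n\to\cdots\to X_1\to X_0$ is the required $(n-1)$-kernel.
\end{proof}

\subsection{From higher kernels to cotilting}
In the next two statements, \emph{$\EE$, $\PP$, $\II$, $F$ and $\WW$ are as in Section \ref{embedding}.} An \emph{$\EE$-resolution of length $m$} of a $\PP$-module $M$ is an exact sequence
\[
0\to FX_m\to\cdots\to FX_0\to M\to0\qquad(X_i\in\EE).
\]
Higher kernels are needed only to supply such resolutions.

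\begin{lemma}\label{resolution}
Suppose that a subcategory $\MM\supset\PP$ of $\EE$ has $(n-1)$-kernels. Then $\PP$ has weak kernels, and every $M\in\fp\PP$ has an $\EE$-resolution of length $n$.
\end{lemma}
\begin{proof}
Let $f\colon P_1\to P_0$ be any morphism in $\PP$, and put $M=\Coker Ff$. If $n\geq2$, take an $(n-1)$-kernel of $f$ in $\MM$. Since $\PP\subset\MM$, it gives an exact sequence
\[
0\to FX_n\to\cdots\to FX_2\to FP_1\to FP_0\to M\to0.
\]
If $n\leq1$, write $f=ip$ with $p\colon P_1\defl Z$ a deflation and $i$ a monomorphism in $\MM$, and put $X_2=\Ker p$. Then $Fi$ is a monomorphism, so $0\to FZ\to FP_0\to M\to0$ is exact. For $n=0$ we can take $i$ to be an inflation, and then $M\cong F(\Coker i)$.

In all cases $FX_2\to FP_1\to FP_0$ is exact. So for a deflation $P_2\defl X_2$ with $P_2\in\PP$, the composite $P_2\to P_1$ is a weak kernel of $f$.
\end{proof}

\begin{proposition}\label{sufficient}
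Suppose that $\EE$ is weakly idempotent complete, that $\PP$ has weak kernels, and that every object of $\fp\PP$ has an $\EE$-resolution of length $n$. Then $\WW$ is $n$-cotilting in $\fp\PP$, and $F$ is an exact equivalence from $\EE$ to $\pW=\XW$.
\end{proposition}
\begin{proof}
Let $M\in\fp\PP$ have an $\EE$-resolution of length $m$. We show by induction on $m$ that
\[
\Ext^{>m}(M,\WW)=0,\qquad\text{and}\qquad M\in\pW\ \Longrightarrow\ M\in F(\EE).
\]
The case $m=0$ follows from Lemma \ref{morita}. For $m>0$ there is an exact sequence $0\to N\to FX_0\to M\to0$ in $\fp\PP$ in which $N$ has an $\EE$-resolution of length $m-1$. Lemma \ref{morita} gives
\[
\Ext^j(N,\WW)\cong\Ext^{j+1}(M,\WW)\qquad(j\geq1),
\]
and the first assertion follows. If $M\in\pW$, then also $N\in\pW$, so $N\in F(\EE)$ by induction. As $F$ is full, Lemma \ref{key} applies to the sequence and gives $M\in F(\EE)$.

Taking $m=n$ and using Lemma \ref{morita}, we obtain (C1) and $F(\EE)=\pW$. This equality contains (C2). It also gives (C3), by applying $F$ to conflations $X\infl I\defl X'$ with $I\in\II$.

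It remains to see that $F$ reflects conflations. Suppose that $F$ sends $X\xrightarrow{f}Y\xrightarrow{g}Z$ to a short exact sequence. By Lemma \ref{key} with $M=FZ$, the morphism $f$ is an inflation, and $FZ\cong F(\Coker f)$ as quotients of $FY$. Since $F$ is fully faithful, $g$ is a cokernel of $f$. Thus $(f,g)$ is a conflation.
\end{proof}

\subsection{The main theorem}
We can now put the two directions together.

\begin{theorem}\label{main}
For $n\geq0$ and a skeletally small exact category $\EE$, the following conditions are equivalent.
\begin{enumerate}
\item $\EE$ is exact equivalent to $\XW=\pW$, where $\WW$ is an $n$-cotilting subcategory of $\fp\CC$ for some skeletally small additive category $\CC$ with weak kernels.
\item $\EE$ is idempotent complete with enough projectives, enough injectives and $(n-1)$-kernels.
\item $\EE$ is idempotent complete with enough projectives and enough injectives, and some subcategory containing the projectives has $(n-1)$-kernels.
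\end{enumerate}
In {\upshape(2)} and {\upshape(3)}, ``idempotent complete'' may be replaced by ``weakly idempotent complete''.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): Apply Proposition \ref{necessary} to $\cA=\fp\CC$.

(2) $\Rightarrow$ (3): Take $\EE$ itself as the subcategory.

(3) $\Rightarrow$ (1): Let $\PP$ and $\II$ consist of all projective and all injective objects. Lemma \ref{resolution} and Proposition \ref{sufficient} give (1) with $\CC=\PP$. They require only weak idempotent completeness, which proves the last assertion.
\end{proof}

The version without any completeness assumption \cite[Proposition 4.8]{En} follows as well. For it we use that the idempotent completion $\widetilde\EE$ of $\EE$ is an exact category whose conflations are the direct summands of conflations of $\EE$ \cite[Proposition 6.13]{Bu}.

\begin{corollary}
In the setting of Section \ref{embedding}, suppose that some subcategory of $\EE$ containing $\PP$ has $(n-1)$-kernels. Then $\PP$ has weak kernels, $\WW$ is $n$-cotilting in $\fp\PP$, and $\XW$ consists of the direct summands of objects of $F(\EE)$.
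\end{corollary}
\begin{proof}
The objects of $\PP$ and $\II$ remain projective and injective, respectively, in $\widetilde\EE$. Every object of $\widetilde\EE$ is a summand of an object of $\EE$. So $\widetilde\EE$, with the same $\PP$ and $\II$, is again as in Section \ref{embedding}. By Lemma \ref{resolution} for $\EE$, Proposition \ref{sufficient} applies to $\widetilde\EE$. It shows that $\WW$ is $n$-cotilting and that $\XW$ is the image of $\widetilde\EE$, which consists of the summands of objects of $F(\EE)$.
\end{proof}

\appendix
\section{Cancellation of inflations}
The following standard fact is dual to one implication of \cite[Proposition 7.6]{Bu}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{cancel}
Let $f\colon X\to Y$ and $g\colon Y\to I$ be morphisms in a weakly idempotent complete exact category. If $gf$ is an inflation, then so is $f$.
\end{lemma}
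\begin{proof}
The morphism $\binom f0\colon X\to Y\oplus I$ is the composite
\[
X\xrightarrow{\binom f1}Y\oplus X\xrightarrow{1\oplus gf}Y\oplus I
\xrightarrow{\left(\begin{smallmatrix}1&0\\-g&1\end{smallmatrix}\right)}Y\oplus I
\]
of three inflations, so it is an inflation. Let $q\colon Y\oplus I\defl Q$ be its cokernel. The projection $Y\oplus I\to I$ kills $\binom f0$, so it equals $rq$ for some $r\colon Q\to I$. Then $r$ is a retraction, and therefore has a kernel $Z\to Q$. The pullback of $q$ along $Z\to Q$ is $\Ker(rq)=Y$. Hence pulling back the conflation $X\infl Y\oplus I\defl Q$ gives a conflation $X\xrightarrow{f}Y\to Z$.
\end{proof}

\end{document}
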